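\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Generating Exact and Gapped Skyrmion Textures in Quantum Hall States of Cold Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that Laguerre-Gaussian light can hold a skyrmion of any charge $d\ge1$ and any size in a quantum Hall state of cold atoms. The skyrmion is an exact many-body ground state at every Laughlin filling $1/m$ and every light intensity. It scatters no photons, and it needs neither adiabatic following nor a magnetic field gradient. At fillings $1$ and $1/3$, for a light shift bounded away from zero, we prove an energy gap independent of the number of atoms. At filling $1/3$ the proof starts from the recently established gap of the uniform Laughlin liquid.
\end{abstract}

\maketitle

Laser light can act on neutral atoms both as a gauge field and as a Zeeman field~\cite{Dalibard2011}. Zhang proposed to use the second effect to hold a steady skyrmion of unit charge, with the aim of simulating quantum Hall ferromagnets~\cite{Zhang2014}. That scheme needs a space-dependent Zeeman shift, assumes adiabatic motion, and is heated by spontaneous emission. Since then, an optical skyrmion has been transferred to a thermal gas through a dark state~\cite{Mitra2025}. Skyrmions of higher charge~\cite{Wang2025} and stationary dark-state vortices~\cite{Braver2025} have been found in mean-field studies of condensates. Dark states also give Landau-like bands, which are exactly flat in the adiabatic limit~\cite{Nascimbene2025,Sommer2025,Burba2026}.

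In a quantum Hall ferromagnet, skyrmions are charged excitations~\cite{Sondhi1993}. For hard-core interactions their wave functions are known exactly~\cite{Moon1995,MacDonald1996}, but all sizes and orientations are degenerate, and a uniform Zeeman field shrinks the skyrmion to a bare hole~\cite{Ezawa2005}. Vortex light has been proposed as a way to create such holes~\cite{Grass2018}. The gap of the uniform Laughlin liquid at filling $1/3$ was proved only recently~\cite{OpenAIgap}. It is stable under weak scalar potentials~\cite{OpenAIstab}, and it has been bounded for deformed bands in terms of their quantum geometry~\cite{Liu2026}. A skyrmion, however, is not a weak perturbation. It displaces whole flux quanta, and its core can be arbitrarily small.

In this article we construct a light field that selects any prescribed Belavin-Polyakov texture~\cite{Belavin1975} as the exact ground state texture of an interacting quantum Hall gas. We show that no other texture can be held at zero energy in this way. We then prove that at fillings $1$ and $1/3$ the ground states are protected by a gap uniform in the particle number, however small the skyrmion and however weak the light. The wave functions are those of Refs.~\cite{Moon1995,MacDonald1996} and their usual generalizations. The new results are the optical Hamiltonian that singles them out and the proof of its gap.

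We begin with one atom with internal states $|\!\uparrow\rangle,|\!\downarrow\rangle$, moving in the plane in a uniform artificial magnetic field. We set $\hbar=1$ and $z=(x+iy)/\sqrt2\ell$, where $\ell$ is the magnetic length. Writing the wave function as $f\,e^{-|z|^2/2}$, we take norms with respect to $d\mu=e^{-|z|^2}d^2z/\pi$. The kinetic energy above the Lowest Landau Level (LLL) is $\omega_c\|\bar\partial f\|^2$, so it vanishes exactly when $f$ is holomorphic. Multiplication by a polynomial in $z$ therefore costs no kinetic energy. If the light aligns the spin along a polynomial spinor, an atom can follow the texture with no non-adiabatic correction. This is a Landau-level analogue of velocity-selective coherent population trapping~\cite{Aspect1988}.

Choose polynomials $P(z),Q(z)$ without a common zero, with $d=\max(\deg P,\deg Q)\ge1$, and put
\begin{equation}
p=\begin{pmatrix}P\\Q\end{pmatrix},\quad w=|P|^2+|Q|^2,\quad
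\mathbf n=\frac{p^\dagger\bm\sigma p}{w}.
\end{equation}
Two beams in two-photon resonance couple the spin states to an excited state $|e\rangle$. In the rotating wave approximation,
\begin{equation}\label{eq:Lambda}
H_{\rm AL}=-\delta|e\rangle\langle e|
+\frac12\Big[G\,|e\rangle\big(P\langle\downarrow\!|-Q\langle\uparrow\!|\big)+{\rm h.c.}\Big],
\end{equation}
where $\delta$ is the detuning and $G$ is a common envelope without zeros. For Gaussian $G$, each beam is a sum of at most $d+1$ Laguerre-Gaussian modes of radial index zero, as in the optical skyrmions of Ref.~\cite{Cisowski2023}. The spinor $p(z)$ is dark at every point. For large blue detuning, elimination of $|e\rangle$ gives
\begin{equation}\label{eq:h}
h=\omega_c\bar\partial^\dagger\bar\partial+\frac U2\,(1-\mathbf n\cdot\bm\sigma),
\qquad U=\frac{|G|^2w}{4\delta}.
\end{equation}
This is an effective Zeeman field along $\mathbf n$ with a matched scalar shift. All Landau levels are kept in $h$.

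For $N$ atoms, fermions if $m$ is odd and bosons if $m$ is even, we take
\begin{equation}\label{eq:H}
H_m=\sum_{i=1}^N h_i+\sum_{l=0}^{m-1}v_lV_l,\qquad v_l>0 .
\end{equation}
The Haldane pseudopotential $V_l$ is the sum over pairs of the projector onto LLL pair states with relative angular momentum $l$~\cite{Haldane1983}. The ground states of $H_m$ have zero energy and are exactly the normalizable functions
\begin{equation}\label{eq:Psi}
\Psi=\Phi(z_1,\dots,z_N)\prod_{i<j}(z_i-z_j)^m\bigotimes_{i=1}^N p(z_i),
\end{equation}
with $\Phi$ symmetric and entire.

To see this, note that every term of $H_m$ is nonnegative. A zero mode of $h$ is holomorphic and everywhere parallel to $p$. Since $p$ never vanishes, the kernel of $h$ is the dark space
\begin{equation}
\mathcal D=\Big\{Fp:\ F\text{ entire},\ \int w|F|^2d\mu<\infty\Big\}.
\end{equation}
An LLL state is annihilated by $V_0,\dots,V_{m-1}$ if and only if it is divisible by every $(z_i-z_j)^m$. This gives Eq.~(\ref{eq:Psi}). The same states are annihilated by the three-level coupling~(\ref{eq:Lambda}) for every $\delta$ and $G$, and they have no component on $|e\rangle$. They are therefore stationary also when spontaneous emission is included.

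In each of these states the local spin points exactly along $\mathbf n$. The topological density and charge are
\begin{equation}
\kappa=\partial\bar\partial\ln w=\frac{|PQ'-QP'|^2}{w^2},\qquad
\int\kappa\,\frac{d^2z}{\pi}=d .
\end{equation}
The densest state, $\Phi=1$, extends over $d$ more orbitals than the uniform Laughlin droplet. Other choices of $\Phi$ add edge waves and quasiholes without changing the texture.

No other texture can be held at zero energy. Let $\mathbf n$ in Eq.~(\ref{eq:h}) be any smooth unit vector field with a limit at infinity, let $U>0$, and suppose that $hf=0$ with $f\neq0$. Then $f$ is holomorphic, and the stereographic coordinate of $\mathbf n$ is $f_\downarrow/f_\uparrow$. A meromorphic function with a limit at infinity is rational, so $\mathbf n$ has the form above.

As an example take $p=(\lambda^d,z^d)^T$. It needs one Gaussian beam and one Laguerre-Gaussian beam of winding $d$, and their amplitude ratio sets the size $\lambda$. For $d=1$ this is the beam pair of Ref.~\cite{Mitra2025}. Here $H_m$ commutes with $J=L_z+dN_\uparrow$. In a harmonic trap of frequency $\omega_\perp$ rotating at $\omega_\perp-\epsilon$, with a two-photon detuning $d\epsilon$, the Hamiltonian is $H_m+\epsilon J$ with $\omega_c=2\omega_\perp$. The state $\Phi=1$ is the unique zero mode of lowest $J$. It remains an exact dark eigenstate for every $\epsilon$, even in a trap at rest.

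We now state the gap for general $p$. Assume that $U\ge U_0>0$. Let $\Pi$ project onto the states~(\ref{eq:Psi}), and let $\kappa_*=\max\kappa$. There are positive constants $\Lambda$ and $\gamma_p$, depending only on $p$, such that for every $N$
\begin{align}
H_1&\ge\eta\,(1-\Pi),&\frac1\eta&=\frac{\Lambda}{\omega_c}+\frac{1+\Lambda\kappa_*}{U_0},\label{eq:gap1}\\
H_3&\ge\Delta\,(1-\Pi),&\frac1\Delta&=\frac1\eta+\frac1{\gamma_p}\Big(\frac1{v_1}+\frac{16}{\eta}\Big).\label{eq:gap3}
\end{align}
If $\kappa_*<1$, one may take
\begin{equation}\label{eq:explicit}
\eta=(1-\kappa_*)\,\frac{\omega_cU_0}{\omega_c+U_0}.
\end{equation}
The unit skyrmion $p=(\lambda,z)^T$ has $\kappa_*=\lambda^{-2}$.

To prove Eq.~(\ref{eq:gap1}), decompose a one-atom state as $f=\alpha p+\beta q$, where
\begin{equation}
q=\frac1w\begin{pmatrix}-\bar Q\\ \bar P\end{pmatrix},\quad
\alpha=\frac{p^\dagger f}{w},\quad \beta=Pf_\downarrow-Qf_\uparrow .
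\end{equation}
The two parts are orthogonal at every point, and $|q|^2=1/w$. With $Y^2=\int|\beta|^2w^{-1}d\mu$ we have
$\langle h\rangle\ge\omega_c\|\bar\partial f\|^2+U_0Y^2$. Differentiating $\alpha$ and using $\bar\partial p=0$ gives
\begin{equation}
\bar\partial\alpha=\frac{p^\dagger\bar\partial f}{w}+\beta\,\frac{\overline{PQ'-QP'}}{w^2},
\end{equation}
so that $\|\sqrt w\,\bar\partial\alpha\|\le\|\bar\partial f\|+\sqrt{\kappa_*}\,Y$.

H\"ormander's estimate~\cite{Hormander1965} states that if $\partial\bar\partial\varphi\ge c>0$, then there is an entire $F$ with
$\int|\alpha-F|^2e^{-\varphi}\le c^{-1}\int|\bar\partial\alpha|^2e^{-\varphi}$. We use it to obtain
\begin{equation}\label{eq:Horm}
\|\sqrt w\,(\alpha-F)\|^2\le\Lambda\,\|\sqrt w\,\bar\partial\alpha\|^2 .
\end{equation}
If $\kappa_*<1$, the choice $\varphi=|z|^2-\ln w$ gives $\Lambda=1/(1-\kappa_*)$. In general we take $\varphi=|z|^2-d\ln(2d+|z|^2)$, for which $c=1/2$. The function $w/(2d+|z|^2)^d$ lies between two positive constants, and $\Lambda$ can be taken as twice their ratio. By the Cauchy-Schwarz inequality,
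\begin{equation}
\|f-Fp\|^2\le\Lambda\big(\|\bar\partial f\|+\sqrt{\kappa_*}\,Y\big)^2+Y^2\le\frac{\langle h\rangle}{\eta}.
\end{equation}
Hence $\sum_ih_i\ge\eta N_B$, where $N_B$ counts the atoms outside $\mathcal D$. For $m=1$ the ground space is $N_B=0$, and Eqs.~(\ref{eq:gap1}) and (\ref{eq:explicit}) follow.

At filling $1/3$ we use the following theorem~\cite{OpenAIgap}. There is a constant $\gamma>1/25$ such that, on a round sphere with any sufficiently large flux $N_\phi$, the spinless fermionic pseudopotential obeys $V_1^2\ge\gamma V_1$ on the whole LLL Fock space. The constant has since been improved~\cite{Gao2026}, and any valid value may be used below.

In the plane, let $c_k$ annihilate the orbital $\phi_k=z^k/\sqrt{k!}$. The spinless interaction is $\mathcal A^\dagger\mathcal A$, where $\mathcal A\Psi=(A_M\Psi)_{M\ge1}$ and
\begin{equation}\label{eq:AM}
\begin{split}
A_M&=\frac1{\sqrt2}\sum_{j+k=M}u_{jk}\,c_kc_j,\\
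u_{jk}&=(j-k)\Big[\frac{1}{M2^M}\binom Mj\Big]^{1/2}.
\end{split}
\end{equation}
On the sphere the normalized pair amplitudes are proportional to $(j-k)[\binom{N_\phi}{j}\binom{N_\phi}{k}]^{1/2}$, and they converge to $u_{jk}$ as $N_\phi\to\infty$. Each block of fixed $N$ and fixed total degree is finite dimensional, so the inequality passes to the limit. Thus the spectrum of $|\mathcal A|=(\mathcal A^\dagger\mathcal A)^{1/2}$ lies in $\{0\}\cup[\sqrt\gamma,\infty)$.

We also need the coherent-pair representation, which is used for related estimates in Ref.~\cite{Liu2026}. Let $\chi^0_\xi$ and $\chi^1_\xi$ be the magnetic translates of $\phi_0$ and $\phi_1$ to the point $\xi$. Each family resolves the LLL projector with measure $d^2\xi/\pi$. The normalized pairs $\chi^0_\xi\wedge\chi^1_\xi$ have relative angular momentum one and a coherent center of mass of amplitude $\sqrt2|\xi|$. They resolve the pair projector with measure $2d^2\xi/\pi$. With spin included,
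\begin{equation}\label{eq:coh}
\begin{split}
V_1&=\frac2\pi\int d^2\xi\sum_{\sigma\sigma'}A_{\xi\sigma\sigma'}^\dagger A_{\xi\sigma\sigma'},\\
A_{\xi\sigma\sigma'}&=\tfrac12\big[c(\chi^1_\xi\sigma')\,c(\chi^0_\xi\sigma)+(\sigma\leftrightarrow\sigma')\big].
\end{split}
\end{equation}
Throughout we use the fermionic bound $\|c(\phi)\|=\|\phi\|$.

We first reduce Eq.~(\ref{eq:gap3}) to a problem inside $\mathcal D$. Split $c=c_D+c_B$ according to $\mathcal D\oplus\mathcal D^\perp$, and let $V_D$ be Eq.~(\ref{eq:coh}) with $c$ replaced by $c_D$. For normalized $\phi,\phi'$,
\begin{equation}
c(\phi')c(\phi)-c_D(\phi')c_D(\phi)=c(\phi')c_B(\phi)-c_D(\phi)c_B(\phi').
\end{equation}
On a vector $\Psi$, the right side has squared norm at most $2\|c_B(\phi)\Psi\|^2+2\|c_B(\phi')\Psi\|^2$. Symmetrizing in $\sigma,\sigma'$ cannot increase the sum of squared norms. Moreover,
$\int(d^2\xi/\pi)\sum_\sigma\|c_B(\chi^a_\xi\sigma)\Psi\|^2\le\langle N_B\rangle$ for $a=0,1$. The triangle inequality then gives
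\begin{equation}\label{eq:split}
\langle V_D\rangle^{1/2}\le\langle V_1\rangle^{1/2}+4\langle N_B\rangle^{1/2}.
\end{equation}
Suppose that $V_D$ has a gap $\gamma_p>0$ above its kernel on the Fock space over $\mathcal D$. By antisymmetry this kernel consists of the states~(\ref{eq:Psi}) with $m=3$. Since $V_D$ commutes with $N_B$, we have $1-\Pi\le N_B+V_D/\gamma_p$. Combining this with Eq.~(\ref{eq:split}), the bound $H_3\ge\eta N_B+v_1V_1$, and the Cauchy-Schwarz inequality gives Eq.~(\ref{eq:gap3}).

It remains to prove $\gamma_p>0$. We split the effect of the texture into three parts: a slowly varying radial part that carries all the flux, a part with small Hilbert-Schmidt norm, and a part of finite rank. The first two change $\mathcal A$ only slightly, uniformly in $N$. The third may be large, and it is controlled by the Pauli principle.

Rescale $p$ so that the leading term of $w$ is $|z|^{2d}$. A shift $z\to z+\zeta$ adds $d\bar\zeta$ to the coefficient of $z^d\bar z^{d-1}$, so a magnetic translation removes this term and its conjugate. All remaining subleading terms of $w$ then have total degree at most $2d-2$.

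Let $\Psi=F\bigotimes_ip(z_i)$ with $F$ antisymmetric. Near $z_1=z_2$ write $F=(z_1-z_2)K(\xi,z_3,\dots)+O((z_1-z_2)^3)$, where $\xi=(z_1+z_2)/2$. The part of $\Psi$ linear in $z_1-z_2$ carries the spinor $p(\xi)\otimes p(\xi)$. Therefore
\begin{equation}\label{eq:VD}
\langle V_D\rangle=\binom N2\frac4\pi\int w(\xi)^2e^{-2|\xi|^2}|K|^2\,d^2\xi\prod_{i\ge3}w(z_i)\,d\mu_i .
\end{equation}
For $R\ge1$, to be fixed below, set
\begin{equation}
\nu(k)=(R+k)^d,\qquad b=\inf_z\frac{w(z)}{(R+|z|^2)^d}>0 .
\end{equation}
Replace $w(\xi)^2$ in Eq.~(\ref{eq:VD}) by its radial lower bound $b^2\nu(|\xi|^2)^2$. The powers $\xi^{M-1}$ in $K$ are then orthogonal, and the coefficient of $\xi^{M-1}$ is proportional to $A_MF$. The mean of $|\xi|^2$ in the distribution $|\xi|^{2M-2}e^{-2|\xi|^2}$ is $M/2$. Jensen's inequality gives
\begin{equation}\label{eq:lower}
\langle V_D\rangle\ge b^2\sum_M\nu(M/2)^2\,\|A_MF\|_w^2 ,
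\end{equation}
where $\|\cdot\|_w$ has the weight $w$ on every particle. Both sides vanish exactly when $K=0$.

Now use the coefficients in the basis $\phi_k/\sqrt{\nu(k)}$ as coordinates. The operators $\nu(M/2)A_M$ become the components of a map $\mathcal A_R$. It is given by Eq.~(\ref{eq:AM}) with $u_{jk}$ replaced by $u_{jk}r_{jk}$, where
\begin{equation}
r_{jk}=\frac{\nu(M/2)}{\sqrt{\nu(j)\nu(k)}}
=\Big[1-\Big(\frac{j-k}{M+2R}\Big)^2\Big]^{-d/2}.
\end{equation}
The one-particle scalar product becomes the positive matrix
\begin{equation}
T_{jk}=\frac{\int\bar\phi_j\,w\,\phi_k\,d\mu}{\sqrt{\nu(j)\nu(k)}}=\delta_{jk}+X_{jk}.
\end{equation}
A monomial $z^a\bar z^{a'}$ in $w$ contributes only for $j=k+a-a'$. Its matrix element is $(k+a)!/\sqrt{j!\,k!}=k^{(a+a')/2}[1+O(1/k)]$. With our choice of origin, $X$ is thus a banded matrix with entries $O(1/k)$. In particular $X$ is Hilbert-Schmidt.

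For a bounded positive invertible matrix $T'$, and for $N\ge2$, define
\begin{equation}
g_N(T')=\inf_{\Psi\notin\ker\mathcal A_R}\frac{\|\mathcal A_R\Psi\|_{T'}}{{\rm dist}_{T'}(\Psi,\ker\mathcal A_R)} .
\end{equation}
Here every particle, before and after the pair is removed, carries the scalar product $T'$. By Eq.~(\ref{eq:lower}) we may take $\gamma_p=b^2\inf_Ng_N(T)^2$. We bound $g_N(T)$ in three steps.

The first step treats $T'=1$. On the whole Fock space $\|\mathcal A_R-\mathcal A\|\le\varepsilon_R$, where
\begin{equation}
\varepsilon_R^2=\frac12\sum_M\Big[\sum_{j+k=M}|u_{jk}|\,(r_{jk}-1)\Big]^2 .
\end{equation}
Put $t=j-k$, and let $\mathbb E$ be the average in which $t$ is a sum of $M$ independent random signs. Since $\sum_j(1+t^2/M)^{-1}\le3\sqrt M$, the Cauchy-Schwarz inequality bounds the squared bracket by
\begin{equation}\label{eq:CS}
3\sqrt M\;\mathbb E\Big[\frac{t^2}{M}\Big(1+\frac{t^2}M\Big)(r_{jk}-1)^2\Big].
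\end{equation}
Below, $C$ denotes constants depending only on $d$. For $|t|\le R+M/2$ we have $r_{jk}-1\le Ct^2/(M+2R)^2$. With $\mathbb E\,t^6\le15M^3$ and $\mathbb E\,t^8\le105M^4$, this range contributes at most $CM^{5/2}/(M+2R)^4$ to Eq.~(\ref{eq:CS}). The remaining range is empty unless $M>2R$. It has probability at most $2e^{-M/8}$ by Hoeffding's inequality, and $r_{jk}^2\le(1+M)^d$ there. Hence
\begin{equation}\label{eq:eps}
\begin{split}
\varepsilon_R^2&\le C\sum_{M\ge1}\frac{M^{5/2}}{(M+2R)^4}+C\!\sum_{M>2R}\!M^{d+3}e^{-M/8}\\
&=O(R^{-1/2}).
\end{split}
\end{equation}
Thus $d$ flux quanta, spread over a large area, change $\mathcal A$ by an arbitrarily small amount.

In each block of fixed $N$ and total degree, the kernels of $\mathcal A_R$ and $\mathcal A$ have the same dimension, because an invertible diagonal map relates them. Weyl's inequality for singular values gives
\begin{equation}\label{eq:step1}
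g_N(1)\ge\sqrt\gamma-\varepsilon_R .
\end{equation}
We fix $R$ so that $\varepsilon_R\le\sqrt\gamma/16$.

For the second step, write $X=X_s+X_f$, where $X_f$ contains finitely many eigenvalues of $X$ and $X_s$ contains the rest. Then $X_sX_f=0$. Put $T_\tau=1+\tau X_s$ and $S=T_\tau^{-1/2}$. By moving enough eigenvalues into $X_f$, we arrange that for all $0\le\tau\le1$
\begin{equation}
\|S\|^2\le2,\qquad\|S-1\|_{\rm HS}\le\sqrt\gamma/32 .
\end{equation}
Applying $T_\tau^{1/2}$ to every particle restores the standard scalar product. It turns $\mathcal A_R$ into $\mathcal A_R^S$, where the superscript means that each $c(\phi)$ is replaced by $c(S\phi)$. So $g_N(T_\tau)$ is the bottom of the nonzero spectrum of $|\mathcal A_R^S|$.

The estimate of the first step gives $\|\mathcal A_R^S-\mathcal A^S\|\le\|S\|^2\varepsilon_R$. For $\mathcal A^S-\mathcal A$ we use the coherent pairs, together with
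\begin{equation}
\begin{split}
&\|c(S\chi^1_\xi)c(S\chi^0_\xi)-c(\chi^1_\xi)c(\chi^0_\xi)\|\\
&\qquad\le\|S\|\,\|(S-1)\chi^0_\xi\|+\|(S-1)\chi^1_\xi\|
\end{split}
\end{equation}
and $\int(d^2\xi/\pi)\,\|(S-1)\chi^a_\xi\|^2=\|S-1\|_{\rm HS}^2$. Altogether,
\begin{equation}
\begin{split}
\|\mathcal A_R^S-\mathcal A\|&\le\|S\|^2\varepsilon_R+\sqrt2\,(1+\|S\|)\|S-1\|_{\rm HS}\\
&<\sqrt\gamma/4 .
\end{split}
\end{equation}
The nonzero spectrum of $|\mathcal A|$ is the positive spectrum of the self-adjoint operator $\left(\begin{smallmatrix}0&\mathcal A^\dagger\\ \mathcal A&0\end{smallmatrix}\right)$, and a bounded self-adjoint perturbation moves a spectrum by at most its norm. Hence $|\mathcal A_R^S|$ has no spectrum in $(\sqrt\gamma/4,\,3\sqrt\gamma/4)$ for any $\tau$.

At fixed $N$ the function $g_N(T_\tau)$ is continuous in $\tau$. Indeed, $\ker\mathcal A_R$ does not depend on $\tau$, and the norms at $\tau$ and $\tau'$ differ by factors that tend uniformly to one as $\tau'\to\tau$. By Eq.~(\ref{eq:step1}) this function starts above the forbidden interval, so it stays above it:
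\begin{equation}
g_N(1+X_s)\ge\tfrac34\sqrt\gamma .
\end{equation}

In the third step we restore $X_f$, using $T=(1+X_s)(1+X_f)$ with commuting factors. All eigenvalues of $T$ are positive because $w>0$. Let $C_+$ and $C_-$ be the products of the eigenvalues of $1+X_f$ above and below one, respectively. Each eigenvector holds at most one fermion. So for every particle number, the antisymmetric tensor power of $1+X_f$ lies between $C_-$ and $C_+$. It follows that $g_N(T)^2\ge(C_-/C_+)\,g_N(1+X_s)^2$, and
\begin{equation}
\gamma_p\ge\frac9{16}\,\frac{C_-}{C_+}\,b^2\gamma>0 .
\end{equation}
No constant here depends on $N$. This completes the proof of Eq.~(\ref{eq:gap3}).

For the unit skyrmion $p=(\lambda,z)^T$, the choice $R=\lambda^2+1$ gives $X=0$ and $b=\lambda^2/(\lambda^2+1)$. Only the first step is then needed for large $\lambda$, and Eq.~(\ref{eq:eps}) gives
\begin{equation}
\gamma_p\ge\gamma-O(\lambda^{-1/2}).
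\end{equation}
A large skyrmion thus keeps nearly the full Laughlin bound inside the dark space.

Finally we comment on the intensity and on the limits of these results. An adiabatic scheme needs light strong enough to dominate the kinetic energy, and strong light causes heating. Here the intensity affects only the gap, and both $\eta$ and $\Delta$ are proportional to $U_0$ in weak light. The exact states exist for beams of any waist. The gap needs $U\ge U_0$, which idealizes beams wider than the cloud, since distant atoms in a Gaussian beam are not illuminated. It is a gap of the far-detuned Hamiltonian~(\ref{eq:H}), measured above the whole space of edge and quasihole states. The interactions are Haldane pseudopotentials, and any further nonnegative term that annihilates the states~(\ref{eq:Psi}) may be added. For $m=2$ and $m\ge4$ we have found the ground states but have not proved a gap.

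In conclusion, light with polynomial Rabi frequencies holds a skyrmion of any charge and size as an exact dark ground state of a quantum Hall gas. At fillings $1$ and $1/3$ the ground states have a gap independent of the number of atoms at every nonzero light shift. The positions, sizes and orientations of the skyrmions are set by the amplitudes of finitely many Laguerre-Gaussian modes. A natural next problem is the gap for bosons, where the Pauli bound used above is not available.

\end{document}
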